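\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ax}[thm]{Axiom}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\I}{\mathbb I}
\newcommand{\UU}{\mathcal U}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\tot}[1]{\widetilde{#1}}
\newcommand{\sS}{s\mathcal S}
\newcommand{\defeq}{\coloneqq}

\title{Dependent products in synthetic fibered $(\infty,1)$-category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether co-/cartesian fibrations are exponentiable in Riehl--Shulman's simplicial type theory. The statement fails in simplicial spaces, and no non-trivial notion of synthetic category makes it true for both variances at once. For a single variance we determine the largest notion that does, and we construct dependent products of cartesian families along cocartesian ones. For fibrations defined in the empty context, the statement holds in simplicial spaces with the definitions unchanged.
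\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}

\subsubsection{Dependent products of higher categories}

A functor between $(\infty,1)$-categories is \emph{exponentiable} if base change along it has a right adjoint. Many functors are not, but all cartesian and cocartesian fibrations are~\cite{LurHTT,AF,RVexp}. This theorem is what allows one to form functor categories in families, and it is the semantic source of dependent products in directed type theories. In the axiomatic approach of Cisinski--Cnossen--Nguyen--Walde~\cite{CCNW} it is taken as an axiom.

\subsubsection{Dependent products in simplicial type theory}

In simplicial type theory~\cite{RS}, types are simplicial spaces and being a category is a property of a type. All dependent products exist, so the question is whether they preserve this property. Its relative version is the notion of an \emph{inner family}~\cite{BW}.

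\begin{problem}
Let $P$ be a co-/cartesian family over a Rezk type $B$, and let $Q$ be an inner family over the total type of $P$. Is the family
\[ \Pi_PQ \defeq \lambda b.\prod_{e:P\,b}Q(b,e) \]
inner? If not, can this be achieved by a stronger definition that still admits all $(\infty,1)$-categories?
\end{problem}

The classical theorem does not answer this. A statement of type theory has to hold in every context, and a family which is cocartesian or inner in a context is so only fiberwise over that context.

\subsubsection{Reduction to corepresentable families}

Our method comes from Buchholtz--Weinberger~\cite{BW}. They replace the lifting property of a cocartesian family by adjointness conditions, such as the Chevalley criterion. One of these conditions exhibits every cocartesian family as a retract of a free one. Over a simplex, a free family is in turn a sum of corepresentable families $a\le-$. Therefore an extension problem for $\Pi_PQ$ is a retract of a product of extension problems for $Q$, whose shapes no longer involve $P$. These shapes can be analyzed completely.

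\subsection{Contributions}

We settle both parts of the problem. We call a family \emph{$\up$-inner} if it is orthogonal to each fiber of the horn inclusion $\Lambda^2_1\hookrightarrow\Delta^2$ over the second coordinate. The dual notion is called \emph{$\down$-inner}. The negative results and the maximality statement below use Phoa's principle, an axiom valid in simplicial spaces.

\begin{enumerate}
\item The answer to the first question is negative, already for covariant families of propositions (Theorem~\ref{thm:fail}).
\item No change of definitions repairs both variances. If a class of inner families is stable under reindexing and under products along covariant and contravariant families, then the only Rezk types in it are propositions (Theorem~\ref{thm:both}).
\item One variance can be repaired, in an optimal way. The $\up$-inner families are closed under products along cocartesian families (Theorem~\ref{thm:closure}). They form the largest class of inner families with this property that is stable under reindexing (Theorem~\ref{thm:max}). In simplicial spaces they include all $(\infty,1)$-categories and all functors between them (Theorem~\ref{thm:sound}).
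\item The product of an $\up$-inner cartesian family along a cocartesian family is cartesian (Theorem~\ref{thm:pi-cart}).
\item In simplicial spaces, a co-/cartesian fibration defined in the empty context preserves all inner families, in all contexts (Theorem~\ref{thm:closed}).
\end{enumerate}

The type-theoretic proofs use no modalities. Theorems~\ref{thm:sound} and~\ref{thm:closed} are statements about the model, and we do not claim that they can be derived in the bare type theory.

\subsection{Structure of the paper}

Section~\ref{sec:expo} fixes the setting and lists the results we import. Section~\ref{sec:transport} contains the reduction on which the rest is based. We apply it to $\up$-inner families in Section~\ref{sec:up}, and we prove the negative results in Section~\ref{sec:obstr}. Section~\ref{sec:cart} treats products of cartesian families, and Section~\ref{sec:sem} treats the semantics. The last three sections can be read independently of one another.

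\subsection{Related work}

Exponentiable functors of $1$-categories were characterized by Giraud~\cite{Giraud} and Conduch\'e~\cite{Conduche}. The $(\infty,1)$-categorical theory is due to Lurie~\cite{LurHTT} and Ayala--Francis~\cite{AF}; see also Riehl--Verity~\cite{RVexp}. Theorem~\ref{thm:pi-cart} is an internal counterpart of the dual of~\cite[Corollary~3.2.2.12]{LurHTT}. The description of fibrations as algebras, which underlies our retract argument, goes back to Street~\cite{Street}.

The closest work in simplicial type theory is by Bardomiano Mart\'inez~\cite{BM}, who characterizes exponentiable functors in terms of Segal completions. To our knowledge, it has remained open whether co-/cartesian families satisfy his conditions. Gratzer--Weinberger--Buchholtz~\cite{GWBYon,GWBCat} develop large parts of higher category theory using modalities that restrict the contexts in which a category may vary. Theorem~\ref{thm:both} shows that some such restriction is unavoidable if products of both variances are wanted.

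The orthogonality condition we arrive at is not new for types. It appears in the study of partial map classifiers by Pugh--Sterling~\cite{PS} and Bakke--Sterling--Williams--Ye~\cite{BSWY}. Our $\down$-inner types are the Sierpi\'nski complete types of the latter paper, where it is shown that they are Segal and that the converse fails for a non-trivial interval. The second half of Theorem~\ref{thm:fail} is essentially that separation, reproved here and applied to dependent products. What we add is that this condition governs products along \emph{all} fibrations of one variance, together with the remaining results listed above.

\section{Exposition of the synthetic setting}\label{sec:expo}

We work in homotopy type theory~\cite{HoTT} extended by an interval, treating shapes as types as in~\cite[Section~2]{BW}.

\subsection{Shapes and extension types}

The interval $\I$ is a totally ordered set with least element $0$ and greatest element $1$, where $0\ne1$. We write $\wedge$ and $\vee$ for minimum and maximum. A \emph{shape} is a subtype $X\subseteq\I^n$, ordered coordinatewise. For $a:X$ we put $\up a\defeq\{b:X\mid a\le b\}$, and in $\I$ we also write $[q,1]$ for $\up q$. The $2$-simplex is $\Delta^2\defeq\{(x,y)\mid y\le x\}$, and its horns are cut out by
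\[
\Lambda^2_0:\ y=0\text{ or }x=y,\qquad
\Lambda^2_1:\ y=0\text{ or }x=1,\qquad
\Lambda^2_2:\ x=1\text{ or }x=y.
\]
The union of two subshapes is their pushout over their intersection. The axioms are invariant under reversing the order of $\I$, so every result has a dual.

Let $Y\subseteq X$, let $R$ be a family over $X$, and let $g$ be a section of $R$ over $Y$. The \emph{extension type} $\Ext_X(g)$ is the fiber at $g$ of the restriction map $\prod_XR\to\prod_YR$. We will use that a fiber of a retract of a map is a retract of the corresponding fiber of that map~\cite[Lemma~4.7.3]{HoTT}.

\subsection{Orthogonality}

For a map $j:Y\to X$ and a family $Q:A\to\UU$, we write $j\perp Q$ if for every $\sigma:X\to A$ the restriction map
\[ \prod_{x:X}Q(\sigma x)\longrightarrow\prod_{y:Y}Q(\sigma(jy)) \]
is an equivalence. A type is regarded as a family over the unit type.

\begin{lem}[Closure properties of left classes]\label{lem:left}
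The maps $j$ with $j\perp Q$ are closed under sums indexed by arbitrary types, pushouts, and retracts. If $j\perp Q$, then $kj\perp Q$ if and only if $k\perp Q$.
\end{lem}

\begin{proof}
Passing to restriction maps turns sums into products, pushouts into pullbacks, and retracts into retracts. The last claim is $2$-out-of-$3$ for equivalences.
\end{proof}

\subsection{Inner and cocartesian families}

A family is \emph{inner} if it is orthogonal to $\Lambda^2_1\hookrightarrow\Delta^2$, \emph{covariant} if it is orthogonal to $\{0\}\hookrightarrow\I$, and \emph{contravariant} if it is orthogonal to $\{1\}\hookrightarrow\I$. An inner type is called \emph{Segal}. It is \emph{Rezk} if moreover its identity types agree with its types of isomorphisms. An inner family with Rezk fibers is \emph{isoinner}.

Let $P:B\to\UU$ be inner. A dependent arrow $f$ is \emph{cocartesian} if $\Ext_{\Delta^2}(g)$ is contractible whenever $\sigma:\Delta^2\to B$ is a $2$-simplex and $g$ is a section of $P\sigma$ over $\Lambda^2_0$ whose edge $y=0$ is $f$. \emph{Cartesian} arrows are defined in the same way using $\Lambda^2_2$ and the edge $x=1$. An isoinner family is \emph{cocartesian} if every arrow of $B$ has a cocartesian lift at every point over its source.

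Write $\pi:\tot P\to B$ for the projection from the total type. Let $\pi\downarrow B$ be the type of pairs $(u,e)$ with $u:\I\to B$ and $e:P(u0)$, regarded as lying over $u1$.

\begin{prop}[{\cite[Sections~4--6 and Appendix~B]{BW}}]\label{prop:BW}
Rezk types are closed under dependent products. Over a Rezk type $B$, every covariant family is cocartesian, and every cocartesian family $P$ has the following properties.
\begin{enumerate}
\item The type $\tot P$ is Rezk.
\item Identities are cocartesian, and the type of cocartesian lifts of an arrow at a given point is contractible.
\item If $f$ and $g\circ f$ are cocartesian, then so is $g$.
\item \emph{(Chevalley criterion.)} Cocartesian lifting defines a left adjoint right inverse $\chi$ of the map $\tot P^{\,\I}\to\pi\downarrow B$. Explicitly, let $F$ be the family of fibers of this map. For $w:\I\to\pi\downarrow B$ and $f:F(w1)$, the type of dependent arrows over $w$ from $\chi(w0)$ to $f$ is contractible.
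\item The map $\iota:\tot P\to\pi\downarrow B$ given by $(b,e)\mapsto(\id_b,e)$ has a fibered left adjoint. It sends $(u,e)$ to the target $u_!e$ of $\chi(u,e)$.
\end{enumerate}
\end{prop}

\begin{defn}[Exponentiable family]
A family $P:B\to\UU$ is \emph{exponentiable} if $\Pi_PQ$ is inner for every inner family $Q:\tot P\to\UU$.
\end{defn}

If the fibers of $Q$ are Rezk, then so are those of $\Pi_PQ$. Hence an exponentiable family also preserves isoinner families, and innerness is the only point at issue.

\subsection{Phoa's principle}

The following axiom from synthetic domain theory is assumed only where stated. It holds in simplicial spaces, because $(\Delta^1)^{\Delta^1}\cong\Delta^2$.

\begin{ax}[Phoa's principle]
The map $f\mapsto(f0,f1)$ is an equivalence from $\I\to\I$ to $\{(p,q)\mid p\le q\}$.
\end{ax}

Its inverse must be $(p,q)\mapsto\lambda x.\,p\vee(x\wedge q)$. Thus every map $\I\to\I$ is monotone.

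\begin{lem}\label{lem:phoa}
Assume Phoa's principle. Then $\I$ and $\Delta^2$ are Rezk. An upward closed predicate on a shape is a covariant family, and a downward closed one is contravariant. Upward closed subshapes of $\I$ and of $\Delta^2$ are Rezk.
\end{lem}

\begin{proof}
Maps $\Lambda^2_1\to\I$ correspond to chains $p\le q\le r$. Such a map extends to $\Delta^2$ by the formula $p\vee(x\wedge q)\vee(y\wedge r)$. Any $f:\Delta^2\to\I$ is determined by its values at the vertices, as one sees by applying the axiom in each variable to $f(x,x\wedge y)$. So $\I$ is Segal. It is Rezk by antisymmetry, and hence so is $\Delta^2\simeq\I^\I$.

A path $u$ in a shape satisfies $u0\le ut\le u1$ for all $t$, which gives the second claim. The third follows from Proposition~\ref{prop:BW}(1).
\end{proof}

\section{Families with transport}\label{sec:transport}

In this section we isolate the consequence of Proposition~\ref{prop:BW}(5) that controls dependent products, and we derive the reduction theorem from it.

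\subsection{Definition and basic properties}

\begin{defn}[Transport]
A \emph{transport} for $P:B\to\UU$ is a retraction of $\iota:\tot P\to\pi\downarrow B$ over $B$. It consists of maps $u_!:P(u0)\to P(u1)$ for all $u:\I\to B$, together with identifications $(\id_b)_!e=e$.
\end{defn}

By Proposition~\ref{prop:BW}(2) and~(5), every cocartesian family over a Rezk type has a transport.

\begin{defn}[Convex shape]
For $a\le b$ in $\I^n$, define $\gamma_{ab}(t)\defeq a\vee(t\wedge b)$ coordinatewise. A shape $X$ is \emph{convex} if $\gamma_{ab}$ lies in $X$ whenever $a\le b$ do.
\end{defn}

The intervals $[q,1]$ are convex, and so are all simplices and their products.

Fix a convex shape $X$, a map $\sigma:X\to B$, and a family $P$ with transport. For $a:X$ and $e:P(\sigma a)$ we define
\[ \tau_{a,e}:\up a\longrightarrow\tot P,\qquad \tau_{a,e}(b)\defeq\big(\sigma b,\,(\sigma\gamma_{ab})_!e\big). \]

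\begin{lem}[Retract of a sum of corepresentables]\label{lem:retract}
The family $P\sigma$ is a retract of the family
\[ L\defeq\lambda b.\sum_{a:X}(a\le b)\times P(\sigma a). \]
\end{lem}

\begin{proof}
Send $e:P(\sigma b)$ to $(b,e):L\,b$, and send $(a,e):L\,b$ to $(\sigma\gamma_{ab})_!e$. The composite is the identity because $\gamma_{bb}=\id_b$.
\end{proof}

\subsection{Reduction of extension problems}

Let $Q:\tot P\to\UU$, let $Y\subseteq X$, and let $g$ be a section of $(\Pi_PQ)\sigma$ over $Y$. Evaluation gives sections
\[ g_{a,e}\defeq\lambda b.\,g(b)\big((\sigma\gamma_{ab})_!e\big) \]
of $Q\tau_{a,e}$ over $Y\cap\up a$.

\begin{thm}[Reduction to corepresentable families]\label{thm:red}
The type $\Ext_X(g)$ is a retract of
\[ \prod_{a:X}\ \prod_{e:P(\sigma a)}\Ext_{\up a}(g_{a,e}). \]
In particular, it is contractible if all the factors are.
\end{thm}

\begin{proof}
Put $R\defeq(\Pi_PQ)\sigma$ and $R'\,b\defeq\prod_{(a,e):L\,b}Q(\tau_{a,e}b)$. Precomposition with the two maps of Lemma~\ref{lem:retract} exhibits $R\,b$ as a retract of $R'\,b$, for every $b$. Hence the restriction map $\prod_XR\to\prod_YR$ is a retract of $\prod_XR'\to\prod_YR'$.

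After exchanging the order of the products, the latter map is the product over all $(a,e)$ of the restriction maps
\[ \prod_{b:\up a}Q(\tau_{a,e}b)\longrightarrow\prod_{b:Y\cap\up a}Q(\tau_{a,e}b). \]
The image of $g$ is the tuple $(g_{a,e})$. Passing to fibers proves the claim.
\end{proof}

\section{$\up$-inner families}\label{sec:up}

Theorem~\ref{thm:red} leads us to consider the intersections of the inner horn with the shapes $\up a$. We show that a one-parameter family of inclusions already accounts for all of them. We then prove the closure theorem and its converse.

\subsection{Definition and characterization}

For $q:\I$, consider the inclusion
\[ c_q:C_q\hookrightarrow[q,1],\qquad C_q\defeq\{x:\I\mid x=1\text{ or }q=0\}. \]
This is the fiber of $\Lambda^2_1\hookrightarrow\Delta^2$ over $y=q$.

\begin{defn}[$\up$-inner family]
A family $Q$ is \emph{$\up$-inner} if $c_q\perp Q$ for all $q:\I$. The dual notion is called \emph{$\down$-inner}.
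\end{defn}

\begin{lem}\label{lem:cqp}
If $Q$ is $\up$-inner and $q\le p$, then $Q$ is orthogonal to $C_q\cap[p,1]\hookrightarrow[p,1]$.
\end{lem}

\begin{proof}
The map $x\mapsto x\vee p$ exhibits this inclusion as a retract of $c_q$.
\end{proof}

\begin{prop}[Characterization by horns]\label{prop:horns}
A family $Q$ is $\up$-inner if and only if it is orthogonal to $\Lambda^2_1\cap\up a\hookrightarrow\up a$ for every $a:\Delta^2$. In particular, $\up$-inner families are inner.
\end{prop}

\begin{proof}
For $a=(p,q)$, the inclusion in question is the sum over $y:[q,1]$ of the inclusions $C_y\cap[p\vee y,1]\hookrightarrow[p\vee y,1]$. Lemmas~\ref{lem:cqp} and~\ref{lem:left} give one direction.

Conversely, take $a=(q,q)$. The maps $x\mapsto(x,q)$ and $(x,y)\mapsto x$ exhibit $c_q$ as a retract of $\Lambda^2_1\cap\up a\hookrightarrow\up a$. For the second map, note that $y=0$ forces $q=0$ on $\up a$.

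The last claim is the case $a=(0,0)$.
\end{proof}

\begin{expl}[Contravariant families]
Every contravariant family $Q$ is $\up$-inner. Let $Z$ be either $C_q$ or $[q,1]$. By Lemma~\ref{lem:left}, $Q$ is orthogonal to
\[ (Z\times\{1\})\cup(\{1\}\times\I)\hookrightarrow Z\times\I. \]
The maps $x\mapsto(x,0)$ and $(x,t)\mapsto x\vee t$ exhibit $\{1\}\hookrightarrow Z$ as a retract of this inclusion. So $Q$ is orthogonal to both $\{1\}\hookrightarrow C_q$ and $\{1\}\hookrightarrow[q,1]$, and therefore to $c_q$.
\end{expl}

\subsection{Closure properties}

Being defined by orthogonality, $\up$-inner families inherit the closure properties of~\cite[Section~3.1]{BW}. These include composition, left cancelation, pullback, and sequential limits. The next property is the one that inner families will turn out to lack.

\begin{thm}[Closedness under products along cocartesian families]\label{thm:closure}
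Let $P:B\to\UU$ be a family with transport, for instance a cocartesian family over a Rezk type. If $Q:\tot P\to\UU$ is $\up$-inner, then so is $\Pi_PQ$.
\end{thm}

\begin{proof}
Let $q:\I$ and $\sigma:[q,1]\to B$, and let $g$ be a section of $(\Pi_PQ)\sigma$ over $C_q$. Apply Theorem~\ref{thm:red} with $X=[q,1]$ and $Y=C_q$. The factor indexed by $(a,e)$ is an extension type for $Q$ along $C_q\cap[a,1]\hookrightarrow[a,1]$, where $q\le a$. It is contractible by Lemma~\ref{lem:cqp}.
\end{proof}

For $a:\Delta^2$, let $P_a\defeq\lambda b.(a\le b):\Delta^2\to\UU$. Its total type is $\up a$. Under Phoa's principle, $P_a$ is a covariant family over a Rezk type by Lemma~\ref{lem:phoa}.

\begin{lem}\label{lem:test}
Let $Q:\up a\to\UU$. If $\Pi_{P_a}Q$ is inner, then the restriction map $\prod_{\up a}Q\to\prod_{\Lambda^2_1\cap\up a}Q$ is an equivalence.
\end{lem}

\begin{proof}
After uncurrying, this is the restriction map of $\Pi_{P_a}Q$ at the identity $2$-simplex $\Delta^2\to\Delta^2$.
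\end{proof}

\begin{thm}[Maximality]\label{thm:max}
Assume Phoa's principle. Let $\mathcal F$ be a class of inner families that is stable under reindexing and under $\Pi_P$ for all covariant families $P$ over Rezk types. Then every family in $\mathcal F$ is $\up$-inner.
\end{thm}

\begin{proof}
Let $Q:A\to\UU$ be in $\mathcal F$, and let $\sigma:\up a\to A$. Then $\Pi_{P_a}(Q\sigma)$ lies in $\mathcal F$, so it is inner. Apply Lemma~\ref{lem:test} and Proposition~\ref{prop:horns}.
\end{proof}

\section{Obstructions to exponentiability}\label{sec:obstr}

We now show that the strengthening of the previous section is necessary, and that it cannot be made symmetric. Phoa's principle is assumed in both theorems.

\subsection{Covariant families need not be exponentiable}

\begin{thm}[Failure of exponentiability]\label{thm:fail}
Each of the following statements is false.
\begin{enumerate}
\item For every covariant family of propositions $P$ over a Rezk type and every covariant family of propositions $Q$ over $\tot P$, the family $\Pi_PQ$ is inner.
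\item For every covariant family of propositions $P$ over a Rezk type and every Rezk type $X$, the family $\lambda b.(P\,b\to X)$ is inner.
\end{enumerate}
In particular, not all cocartesian families are exponentiable.
\end{thm}

\begin{proof}
We show that either statement implies $q\in C_q$ for all $q:\I$. This means that $q=0$ or $q=1$. The two cases are exclusive, so we can then define a map $\I\to\I$ exchanging $0$ and $1$, which contradicts monotonicity.

Assume (1), and let $a\defeq(q,q)$. The predicate $Q(x,y)\defeq(x\in C_q)$ on $\up a$ is upward closed, hence covariant. It holds on $\Lambda^2_1\cap\up a$. By Lemma~\ref{lem:test} it holds at $a$, so $q\in C_q$.

Assume (2). By Lemma~\ref{lem:test} and Proposition~\ref{prop:horns}, every Rezk type is orthogonal to $c_q$. Both $C_q$ and $[q,1]$ are Rezk by Lemma~\ref{lem:phoa}. Orthogonality for $C_q$ gives a retraction $\rho$ of $c_q$. Orthogonality for $[q,1]$ then gives $c_q\rho=\id$, since both sides restrict to $c_q$. Hence $q\in C_q$.

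Finally, covariant families and constant families of Rezk types are inner, which gives the last claim.
\end{proof}

\begin{rem}[Independence]
Without Phoa's principle we may interpret $\I$ as the two-element type. Then $\Lambda^2_1=\Delta^2$, so every family is inner and exponentiable. Thus exponentiability of cocartesian families is independent of the theory of Section~\ref{sec:expo}. Since it fails in simplicial spaces, no axiom valid in that model can imply it.
\end{rem}

\subsection{Incompatibility of the two variances}

\begin{thm}[No two-sided solution]\label{thm:both}
Let $\mathcal F$ be a class of inner families that is stable under reindexing and under $\Pi_P$ for all covariant and all contravariant families $P$ over Rezk types. If $X$ is a fiber of a family in $\mathcal F$, then all hom-types of $X$ are contractible. If $X$ is also Rezk, then it is a proposition.
\end{thm}

\begin{proof}
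All constant families with value $X$ lie in $\mathcal F$. Fix $q:\I$ and let $a\defeq(q,q)$. By Lemma~\ref{lem:phoa}, $\up a$ is Rezk and the predicate $-\le a$ on it is contravariant. Hence the family
\[ Q\defeq\lambda b.\big((b\le a)\to X\big):\up a\to\UU \]
lies in $\mathcal F$. So does $\Pi_{P_a}Q$, which is therefore inner.

On $\up a$, the condition $b\le a$ says that $b=a$. Thus Lemma~\ref{lem:test} states that
\[ X\longrightarrow\big((a\in\Lambda^2_1)\to X\big) \]
is an equivalence. Now $a\in\Lambda^2_1$ means that $q=0$ or $q=1$. Taking the product over all $q$ shows that $X^\I\to X\times X$ is an equivalence, so all hom-types are contractible.

In particular every arrow of $X$ is invertible. If $X$ is Rezk, it follows that all its identity types are contractible.
\end{proof}

\section{Dependent products of cartesian families}\label{sec:cart}

Theorem~\ref{thm:closure} produces a family of categories. In this section we show that the family is functorial when $P$ and $Q$ have opposite variances. The proof uses the reduction theorem once more, now for the outer horn $\Lambda^2_2$. Phoa's principle is not needed.

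\subsection{Segments of co-/cartesian arrows}

\begin{lem}[Segments]\label{lem:segments}
Let $f:\I\to\tot P$ be a cocartesian arrow in a cocartesian family over a Rezk type. For every $r:\I$, the arrows $f(r\wedge-)$ and $f(r\vee-)$ are cocartesian. The same holds with ``cartesian'' throughout.
\end{lem}

\begin{proof}
Let $f$ lie over $u$ and start at $e$. Define an arrow $w$ of $\pi\downarrow B$ by $w(r)\defeq(u(r\wedge-),e)$. In the notation of Proposition~\ref{prop:BW}(4), both $\chi w$ and $h\defeq\lambda r.f(r\wedge-)$ are sections of $F$ over $w$.

The arrows $h(0)=\id_e$ and $h(1)=f$ are cocartesian, so the two sections agree at both endpoints. By the Chevalley criterion they are equal. Hence $f(r\wedge-)$ is cocartesian.

The $2$-simplex $(x,y)\mapsto f((x\wedge r)\vee y)$ witnesses that $f=f(r\vee-)\circ f(r\wedge-)$. So $f(r\vee-)$ is cocartesian by Proposition~\ref{prop:BW}(3). The cartesian case is dual.
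\end{proof}

\begin{lem}[Filling truncated outer horns]\label{lem:outer}
Let $Q$ be an $\up$-inner cartesian family over a Rezk type $E$. Let $a=(p,q):\Delta^2$ and $\tau:\up a\to E$. Suppose that $g$ is a section of $Q\tau$ over $H\defeq\Lambda^2_2\cap\up a$ and that the arrow $\lambda y.g(1,q\vee y)$ is cartesian. Then $\Ext_{\up a}(g)$ is contractible.
\end{lem}

\begin{proof}
Let $T\defeq\{(x,y)\mid p\le y\le x\}\subseteq\up a$. We extend along $H\subseteq H\cup T\subseteq\up a$ in two steps.

Extending from $H$ to $H\cup T$ is the same as extending from $\Lambda^2_2\cap T$ to $T$. The map $\rho(x,y)\defeq(x\vee p,y\vee p)$ exhibits $\Lambda^2_2\cap T\hookrightarrow T$ as a retract of $\Lambda^2_2\hookrightarrow\Delta^2$. So the type of these extensions is a retract of $\Ext_{\Delta^2}(g\rho)$. The edge $x=1$ of $g\rho$ is $\lambda y.g(1,p\vee y)$. Since $q\le p$, this is a segment of the given cartesian arrow, and it is cartesian by Lemma~\ref{lem:segments}. Hence the first extension type is contractible.

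It remains to show that $Q$ is orthogonal to $H\cup T\hookrightarrow\up a$. This inclusion is a sum indexed by $y:[q,1]$. Writing $r\defeq p\vee y$, the summand at $y$ is
\[ Z\defeq\{x:[r,1]\mid x=1\text{ or }p\le y\}\hookrightarrow[r,1]. \]
If $r=0$ then $p\le y$, so $C_r\subseteq Z$. In fact $Z$ is the union of $C_r$ and $\{x:[r,1]\mid p\le y\}$. Thus $C_r\hookrightarrow Z$ is a pushout of the sum of copies of $c_r$ indexed by the proposition $p\le y$. By Lemma~\ref{lem:left}, $Q$ is orthogonal to $C_r\hookrightarrow Z$. It is also orthogonal to $c_r$, and hence to $Z\hookrightarrow[r,1]$.
\end{proof}

\subsection{Cartesian lifts in a dependent product}

\begin{thm}[Products of cartesian families]\label{thm:pi-cart}
Let $P$ be a cocartesian family over a Rezk type $B$, and let $Q:\tot P\to\UU$ be cartesian and $\up$-inner. Then $\Pi_PQ$ is cartesian and $\up$-inner. Its transport along $u:b\to b'$ is given by
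\[ (u^*s_1)(e)=\chi(u,e)^*\big(s_1(u_!e)\big). \]
\end{thm}

\begin{proof}
The family $\Pi_PQ$ is $\up$-inner by Theorem~\ref{thm:closure}, and its fibers are Rezk. So it remains to find a cartesian lift of $u:\I\to B$ ending at a given $s_1:(\Pi_PQ)(u1)$.

\emph{Construction of the lift.} For $t:\I$ and $e:P(ut)$, let $K(t,e)$ be the type of pairs $(\ell,m)$ such that
\begin{itemize}
\item $\ell$ is a $P$-cocartesian arrow over $u(t\vee-)$ starting at $e$, and
\item $m$ is a $Q$-cartesian arrow over $\ell$ ending at $s_1(\ell1)$.
\end{itemize}
This type is contractible, so we may define $s(t)(e)\defeq m(0)$. For $t=1$ the pair of identities lies in $K(1,e)$, whence $s(1)=s_1$. For $t=0$ we obtain the formula in the statement.

Let $(\ell,m):K(t,e)$ and $r:\I$. By Lemma~\ref{lem:segments}, the pair $(\ell(r\vee-),m(r\vee-))$ lies in $K(t\vee r,\ell r)$. Therefore $s(t\vee r)(\ell r)=m(r)$. By function extensionality, we conclude:
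\begin{quote}
$(*)$ If $\ell$ is a cocartesian arrow over $u(t\vee-)$, then $\lambda r.s(t\vee r)(\ell r)$ is a $Q$-cartesian arrow.
\end{quote}

\emph{The universal property.} Let $\sigma:\Delta^2\to B$ have $u$ as its edge $x=1$. Let $g$ be a section of $(\Pi_PQ)\sigma$ over $\Lambda^2_2$ which restricts to $s$ on this edge. By Theorem~\ref{thm:red}, applied to cocartesian transport, it suffices to show that $\Ext_{\up a}(g_{a,e})$ is contractible for all $a=(p,q)$ and $e:P(\sigma a)$.

Put $b_y\defeq(1,q\vee y)$. The arrow $\ell\defeq\lambda y.\tau_{a,e}(b_y)$ lies over $u(q\vee-)$. The cocartesian lifts $f_y\defeq\chi(\sigma\gamma_{ab_y},e)$ form a square in the Segal type $\tot P$. Its sides are $\id_e$, $f_0$, $f_1$, and $\ell$, so $\ell\circ f_0=f_1$. By Proposition~\ref{prop:BW}(3), $\ell$ is cocartesian. Now $(*)$ shows that
\[ \lambda y.\,g_{a,e}(1,q\vee y)=\lambda y.\,s(q\vee y)(\ell y) \]
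is cartesian, and Lemma~\ref{lem:outer} applies.
\end{proof}

\begin{cor}[Families of functor types]
If $P$ is cocartesian over a Rezk type and $X$ is an $\up$-inner Rezk type, then $\lambda b.(P\,b\to X)$ is cartesian.
\end{cor}

\begin{proof}
The constant family with value $X$ is $\up$-inner and cartesian, being a pullback of $X\to\mathbf 1$.
\end{proof}

By Theorem~\ref{thm:fail}(2), the hypothesis of being $\up$-inner cannot be dropped from either statement.

\section{Closed families in simplicial spaces}\label{sec:sem}

We finally turn to the model in the $(\infty,1)$-topos $\sS$ of simplicial spaces, where $\I=\Delta^1$; cf.~\cite[Appendix~A]{RS}. A family is \emph{closed} if it is defined in the empty context. We show that closed inner families satisfy both strengthened conditions, and that closed co-/cartesian families are exponentiable.

\subsection{Orthogonality in a context}

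In a context $\Gamma$, a family $Q$ over $A$ is a map $\xi:\tot Q\to A$ in $\sS/\Gamma$. The proposition $j\perp Q$ holds if and only if the pullback of $j$ along every simplex $\Delta^m\to\Gamma$ is left orthogonal to $\xi$ in $\sS/\Gamma$. Since colimits are universal, the same is then true for the pullback along any $K\to\Gamma$.

Call a map of simplicial spaces \emph{absolutely inner} if it is right orthogonal to $\Delta^m\times\Lambda^2_1\hookrightarrow\Delta^m\times\Delta^2$ for all $m$. These are the closed inner families, and they include all maps between Segal spaces. By Joyal's lemma, the pushout products of $\Lambda^2_1\hookrightarrow\Delta^2$ with boundary inclusions generate the inner anodyne maps~\cite[Proposition~2.3.2.1]{LurHTT}. Hence absolutely inner maps are right orthogonal to all inner anodyne maps.

An inner family in context $\Gamma$ need not be absolutely inner. For example, the Rezk type $C_q$ in context $q:\I$ has total space $\Lambda^2_1$.

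For a simplicial space $G$ over $\Delta^2$, we write $G_\Lambda$ for its pullback to $\Lambda^2_1$. For a monotone map $a:[n]\to[2]$, let $S^a$ be the nerve of the poset
\[ \{(k,b)\in[n]\times[2]\mid a(k)\le b\}. \]
Then $S^a_\Lambda\hookrightarrow S^a$ is the interpretation of $\Lambda^2_1\cap\up a\hookrightarrow\up a$ in context $\Delta^n$. The next lemma is a finite instance of~\cite[Proposition~3.3.1.3]{LurHTT} in sharpened form. We prove it by the usual method of pairing simplices.

\begin{lem}\label{lem:anodyne}
The inclusion $S^a_\Lambda\hookrightarrow S^a$ is inner anodyne.
\end{lem}

\begin{proof}
The non-degenerate simplices of $S^a$ are chains. Call a chain \emph{missing} if it is not in $S^a_\Lambda$, that is, if it has a vertex with $b=0$ and a vertex with $b=2$. If $(k,0)$ is its last vertex with $b=0$, call $k$ its \emph{index} and $(k,1)$ its \emph{pivot}. The pivot is comparable with every vertex of the chain, and it lies strictly between two of them. Call a missing chain \emph{full} if it contains its pivot. Deleting the pivot is a bijection from the full chains to the other missing chains, and it preserves the index.

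Order the full chains first by dimension and then by index, breaking ties arbitrarily. Let $\theta$ be a full chain of index $k$, and consider a face of $\theta$ of codimension one that contains the pivot.
\begin{itemize}
\item If the face contains $(k,0)$, then it lies in $S^a_\Lambda$ or is a full chain of smaller dimension.
\item If the face omits $(k,0)$, then it lies in $S^a_\Lambda$ or is missing of some index $k'<k$. In the latter case it is not full, because $(k',1)$ is incomparable with $(k,0)$. So it is a face of a full chain of the same dimension as $\theta$ and of smaller index.
\end{itemize}
Thus all these faces lie in the union of $S^a_\Lambda$ and the full chains preceding $\theta$.

The same case distinction, applied to the preceding chains, shows that the face of $\theta$ opposite the pivot does not lie in this union. Indeed, it could only be a face of another full chain of the same dimension if that chain had index greater than $k$. Hence $\theta$ is attached along an inner horn. Attaching all full chains in order yields $S^a$.
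\end{proof}

\begin{thm}[Soundness of the strengthened conditions]\label{thm:sound}
If $\xi:\tot Q\to A$ is an absolutely inner map over $\Gamma$, then the family $Q$ is $\up$-inner and $\down$-inner in context $\Gamma$. In particular, this holds for every closed inner family.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:horns}, we have to check orthogonality against $S^a_\Lambda\hookrightarrow S^a$ for each simplex $\Delta^n\to\Gamma\times\Delta^2$ with second component $a$. This follows from Lemma~\ref{lem:anodyne}. The dual statement follows by reversing simplices.
\end{proof}

So every $(\infty,1)$-category is available for both Theorem~\ref{thm:pi-cart} and its dual. This is consistent with Theorem~\ref{thm:both}, since each of the two classes is only asserted to be closed under products of one variance.

\subsection{Exponentiability of closed fibrations}

A cocartesian fibration $\pi:E\to B$ of complete Segal spaces has a transport, because $\iota$ has a left adjoint over $B$ with invertible counit~\cite[Section~5.2]{RV}.

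\begin{thm}[Closed co-/cartesian fibrations are exponentiable]\label{thm:closed}
Let $P$ be the closed family given by a cocartesian or cartesian fibration $\pi:E\to B$ of complete Segal spaces. Then $P$ is exponentiable in the model: for every context $\Gamma$ and every inner family $Q$ over $E$ in context $\Gamma$, the family $\Pi_PQ$ is inner.
\end{thm}

\begin{proof}
By duality we may assume that $\pi$ is cocartesian. Let $\xi:\tot Q\to\Gamma\times E$ be the projection. Fix a simplex $\Delta^m\to\Gamma$, put $X\defeq\Delta^m\times\Delta^2$, and fix $\sigma:X\to B$. Call a simplicial space $G$ over $X$ \emph{good} if $G_\Lambda\to G$ is left orthogonal to $\xi$ in $\sS/\Gamma$. Good objects are closed under retracts and, by universality, under colimits. By the adjunction defining $\Pi_PQ$, it suffices to show that $F\defeq\sigma^*E$ is good.

First, $K\times S^a$ is good for every $K\to\Delta^m$ and every $a:[n]\to[2]$. Indeed, the functor $K\times-:\sS\to\sS/\Gamma$ has a right adjoint. Since $Q$ is inner in context $\Gamma$, this right adjoint sends $\xi$ to an absolutely inner map. Lemma~\ref{lem:anodyne} then gives the claim.

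Next, apply Lemma~\ref{lem:retract} in the empty context to the convex shape $X$. It shows that $F$ is a retract over $X$ of
\[ \{(z,w)\in F\times X\mid \pi_Fz\le w\}, \]
where $\pi_F:F\to X$ is the projection and the structure map is $(z,w)\mapsto w$. This construction preserves colimits in $F$. Write $F$ as a colimit of simplices $(\kappa,a):\Delta^n\to\Delta^m\times\Delta^2$. It then suffices to show that the nerve $G$ of
\[ \{(i,k,b)\in[m]\times[n]\times[2]\mid\kappa(k)\le i\text{ and }a(k)\le b\} \]
is good.

Let $K\subseteq\Delta^m$ be the face spanned by the vertices $i\ge\kappa(0)$, so that $G\subseteq K\times S^a$. For such $i$, put $\kappa^*(i)\defeq\max\{k\mid\kappa(k)\le i\}$. The monotone map
\[ (i,k,b)\longmapsto\big(i,\ \min(k,\kappa^*(i)),\ b\big) \]
takes $K\times S^a$ into $G$, because $\kappa$ and $a$ are monotone. It is the identity on $G$, and it commutes with the projections to $X$. Thus $G$ is a retract of a good object, and so it is good.
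\end{proof}

For $\Gamma$ terminal, this recovers the classical exponentiability theorem. The general case is stronger, because $\xi$ need not be absolutely inner. Together with Theorem~\ref{thm:fail}, it locates the obstruction: the counterexample needs the fibration $P$ itself to depend on the context, whereas dependence of $Q$ on the context is harmless.

\end{document}
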